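\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\bN}{\mathbf N}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Square functions with rough kernels in the Dunkl setting]{Upper, lower and endpoint bounds for square functions with rough kernels in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower $L^p$ bounds, $1<p<\infty$, and weak type $(1,1)$ bounds for Littlewood--Paley square functions in the rational Dunkl setting, with kernels that need be neither smooth nor radial. For radial kernels our hypothesis is also necessary for the weak type $(1,1)$ bound.
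\end{abstract}
\maketitle

\section{Introduction and statements of results}

Fix a normalized root system $R$ in $\RN$ and a multiplicity function $k\ge0$. Let $dw$ be the associated measure and $\bN$ the homogeneous dimension. We write $\nabla_k=(T_1,\dots,T_N)$, $\Delta_k$, $\F$ and $*$ for the Dunkl gradient, Laplacian, transform and convolution (see Section \ref{sec:prelim}). We put $f_t(x)=t^{-\bN}f(x/t)$ and $\|f\|_p=\|f\|_{L^p(dw)}$. Following Dziuba\'nski and Hejna \cite{DH22}, consider
\begin{gather*}
S_\psi f=\Big(\int_0^\infty|\psi_t*f|^2\frac{dt}t\Big)^{1/2},\qquad
S_{\nabla_t,\phi}f=\Big(\int_0^\infty\Big|t\frac d{dt}(\phi_t*f)\Big|^2\frac{dt}t\Big)^{1/2},\\
S_{\nabla_k,\phi}f=\Big(\int_0^\infty|t\nabla_k(\phi_t*f)|^2\frac{dt}t\Big)^{1/2},\qquad
S_{\nabla,\phi}f=\Big(\int_0^\infty|t\nabla(\phi_t*f)|^2\frac{dt}t\Big)^{1/2},\\
\mathfrak g_{\Gamma,\phi}f=\Big(\int_0^\infty t^2\,\Gamma(\phi_t*f,\phi_t*f)\frac{dt}t\Big)^{1/2},
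\end{gather*}
where $\Gamma(u,u)=\frac12(\Delta_k|u|^2-u\Delta_k\bar u-\bar u\Delta_ku)$ is the carr\'e du champ; see also \eqref{eq:D}. All these operators are defined for $f\in L^2(dw)$. We state the estimates for such $f$; they extend to $L^p(dw)$ by density.

For $\psi\in L^1(dw)$ set $I_\psi(r)=\int_{B(0,r)}\psi\,dw$ and
\begin{equation}\label{eq:star}
\|\psi\|_*^2=\int_{\RN}|\psi(x)|^2\|x\|^{\bN}\,dw(x)+\int_0^\infty|I_\psi(r)|^2\,\frac{dr}r .
\end{equation}
If the second integral is finite, then $\int\psi\,dw=0$. For $\phi\in L^1(dw)$ whose distributional derivatives $T_j\phi$ belong to $L^1(dw)$, set
\[
\|\phi\|_{**}^2=\int_{\RN}\big(|\phi(x)|^2+|\nabla_k\phi(x)|^2\big)(1+\|x\|)^{\bN}\,dw(x).
\]

Our main result is the following.

\begin{theorem}\label{teo:upper}
{\rm(a)} Let $\psi\in L^1(dw)$ and $\|\psi\|_*<\infty$. Then, for $1<p<\infty$ and $\lambda>0$,
\[
\|S_\psi f\|_p\le C_p\|\psi\|_*\|f\|_p,\qquad
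w(\{S_\psi f>\lambda\})\le C\lambda^{-1}\|\psi\|_*\|f\|_1 .
\]
{\rm(b)} Let $\phi,T_1\phi,\dots,T_N\phi\in L^1(dw)$ and $\|\phi\|_{**}<\infty$. Then the same estimates, with $\|\phi\|_{**}$ in place of $\|\psi\|_*$, hold for $S_{\nabla_k,\phi}$, $S_{\nabla,\phi}$ and $\mathfrak g_{\Gamma,\phi}$.

The constants depend only on $N$, $R$, $k$ and $p$.
\end{theorem}

Part (a) applies to every $\psi$ with $\int\psi\,dw=0$ which satisfies $|\psi(x)|\le C(1+\|x\|)^{-\bN-\varepsilon}$ for some $\varepsilon>0$, or is a compactly supported $L^2(dw)$ function. Part (b) applies to every $C^1$ function with $|\phi(x)|+|\nabla\phi(x)|\le C(1+\|x\|)^{-\bN-\varepsilon}$ (see \cite[Proposition 2.3]{DH22}). Neither term in \eqref{eq:star} can be weakened for radial kernels.

\begin{theorem}\label{teo:nec}
Let $\psi\in L^1(dw)$.
\begin{enumerate}[{\rm(a)}]
\item If the first integral in \eqref{eq:star} is finite and the second is infinite, then $S_\psi f=\infty$ almost everywhere for $f(x)=e^{-\|x\|^2}$.
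\item If $\psi$ is radial, then $S_\psi$ is of weak type $(1,1)$ if and only if $\|\psi\|_*<\infty$.
\end{enumerate}
\end{theorem}

For the lower bounds we use the same condition as \cite{DH22}. Call $\psi$ \emph{non-degenerate} if $\sup_{t>0}|\F\psi(t\xi)|>0$ for every $\xi\ne0$.

\begin{theorem}\label{teo:lower}
Let $\psi$ and $\phi$ be non-degenerate functions as in Theorem \ref{teo:upper}, and let $1<p<\infty$. There is $C>0$ such that, for all $f\in L^p(dw)\cap L^2(dw)$,
\[
\|f\|_p\le C\|S_\psi f\|_p,\qquad \|f\|_p\le C\|S_{\nabla_k,\phi}f\|_p,\qquad\|f\|_p\le C\|\mathfrak g_{\Gamma,\phi}f\|_p .
\]
\end{theorem}

\begin{corollary}\label{coro:t}
Let $\phi\in C^1(\RN\setminus\{0\})\cap L^1(dw)$ and $\psi=-\bN\phi-\ip x{\nabla\phi}$. Suppose that $\psi\in L^1(dw)$ and $\int|\psi|^2\|x\|^{\bN}dw<\infty$. Then $S_{\nabla_t,\phi}$ is of weak type $(1,1)$ and bounded on $L^p(dw)$, $1<p<\infty$. If $\phi$ is non-degenerate, then also $\|f\|_p\le C\|S_{\nabla_t,\phi}f\|_p$ for $f\in L^p(dw)\cap L^2(dw)$.
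\end{corollary}

The proofs pass through rough singular integrals, and give the next result on the way. Define the measure $d\omega$ on $S^{N-1}$ by $dw(r\theta)=r^{\bN-1}dr\,d\omega(\theta)$.

\begin{theorem}\label{teo:sing}
Let $\Omega\in L^2(S^{N-1},d\omega)$ and $\int\Omega\,d\omega=0$. For $f\in L^2(dw)$ the limit
\[
\lim_{\varepsilon\to0}\big(\Omega(x/\|x\|)\|x\|^{-\bN}\chi_{\{\varepsilon<\|x\|<1/\varepsilon\}}\big)*f
\]
exists in $L^2(dw)$. It defines an operator which is of weak type $(1,1)$ and bounded on $L^p(dw)$, $1<p<\infty$, with norms at most constant multiples of $\|\Omega\|_{L^2(d\omega)}$.
\end{theorem}

The $L^p$ bounds in Theorems \ref{teo:upper} and \ref{teo:lower} were proved in \cite{DH22} for kernels of class $C^{2s}$, $2s>\bN+1$, whose derivatives are all $O(\|x\|^{-\bN-M})$ with $M>\lfloor\bN\rfloor+1$. Here $\psi$ needs no derivative, $\phi$ needs one, any $M>0$ is enough, and the endpoint $p=1$ is included. For the heat kernel, weak type bounds are due to Li \cite{Li}. Dimension-free bounds for that kernel, which we do not address, are studied in \cite{LZ}. Singular integrals with smooth kernels are treated in \cite{DHsing}.

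The obstacle to removing smoothness is that Dunkl translations are not known to be bounded on $L^p(dw)$ for $p\neq2$. Recently Chang, Li, Wen and Wu \cite{CLWW} proved H\"ormander's multiplier theorem with Sobolev order greater than $\bN/2$. They used a pointwise bound for the Dunkl kernel at frequencies in a fixed annulus (see also Langen \cite{La}). Lemma \ref{lem:average} below is an averaged counterpart of that bound, valid at all frequencies and proved differently. Our operators are out of reach of that multiplier theorem: already for $k=0$, the symbols in Theorem \ref{teo:sing} have in general only $N/2$ derivatives in $L^2$.

For $k=0$, $L^p$ bounds for square functions with rough kernels are due to Sato \cite{Sa98}, Fan and Sato \cite{FS02}, Cheng \cite{Ch} and Duoandikoetxea \cite{Du}. Fan and Sato \cite{FS01} proved the weak type $(1,1)$ of rough Marcinkiewicz integrals. Theorem \ref{teo:sing} with $k=0$ is contained in Seeger's theorem \cite{Se}, which allows $\Omega\in L\log L$. We have not found the weak type bound of Theorem \ref{teo:upper}(a), or Theorem \ref{teo:nec}(b), in the literature even for $k=0$.

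We estimate the bad part of the Calder\'on--Zygmund decomposition in $L^2$, as in Fefferman \cite{Fe}, Christ \cite{Chr} and Christ and Rubio de Francia \cite{CR}. As in \cite{Se}, the gain comes from the thinness of the set of points nearly orthogonal to a given frequency. Those arguments use the geometry of ordinary translations. The main new step, Proposition \ref{prop:bad}, obtains the gain on the transform side, from a differential equation for the Dunkl kernel. We return to square functions by Plancherel's theorem in the scale variable, a device used in \cite{KS}. The lower bounds combine the duality argument of \cite{DH22} with the inversion of homogeneous multipliers in a Banach algebra, as in Sato \cite{Sa16}.

\section{Preliminaries and notation}\label{sec:prelim}

General references for this section are \cite{dJ} and \cite{Ro}. The roots satisfy $\|\alpha\|^2=2$, and the reflections $\sigma_\alpha x=x-\ip\alpha x\alpha$ generate a finite group $G$. The function $k\colon R\to[0,\infty)$ is $G$-invariant, and
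\[
dw(x)=\prod_{\alpha\in R}|\ip\alpha x|^{k(\alpha)}dx,\qquad \bN=N+\sum_{\alpha\in R}k(\alpha).
\]
Balls are closed. One has
\begin{equation}\label{eq:vol}
w(B(x,r))\sim r^N\prod_{\alpha\in R}(|\ip\alpha x|+r)^{k(\alpha)},
\end{equation}
so $dw$ is doubling. Put $V(x)=w(B(x,1))$. Then $V\ge c>0$, and the density of $dw$ is at most $C_\rho V(x)$ on $B(x,\rho)$. Let $\cO(A)=\bigcup_{g\in G}gA$ and $d(x,y)=\min_{g\in G}\|x-gy\|$. If $x,y$ lie in the same closed Weyl chamber, then $d(x,y)=\|x-y\|$. For a dyadic cube $Q$, $\ell(Q)$ is its side length and $Q^*$ is the closed concentric cube of side $3\ell(Q)$. The letter $q$ always denotes a dyadic cube of side $1$, and $\eta_q$ is its center.

The Dunkl operators are
\begin{equation}\label{eq:T}
T_vu=\partial_vu+\sum_{\alpha\in R}\frac{k(\alpha)}2\ip\alpha vD_\alpha u,\qquad D_\alpha u(x)=\frac{u(x)-u(\sigma_\alpha x)}{\ip\alpha x},
\end{equation}
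with $T_j=T_{e_j}$ and $\Delta_k=\sum_jT_j^2$. The Dunkl kernel satisfies $T_vE(\cdot,z)=\ip vzE(\cdot,z)$ and $E(0,z)=1$. Moreover $E(x,z)=E(z,x)=E(gx,gz)$ for $g\in G$, and $E(sx,z)=E(x,sz)$ for $s\in\mathbb C$. For real $x,\xi$ we have $\overline{E(i\xi,x)}=E(-i\xi,x)$ and, by \cite{Ro99},
\begin{equation}\label{eq:Ebound}
|E(i\xi,x)|\le1,\qquad |\nabla_xE(i\xi,x)|\le\|\xi\|.
\end{equation}
The Dunkl transform
\[
\F f(\xi)=c_k^{-1}\int E(-i\xi,x)f(x)\,dw(x),\qquad c_k=\int e^{-\|x\|^2/2}dw(x),
\]
is unitary on $L^2(dw)$. It satisfies $\F(T_jf)=i\xi_j\F f$ and $\F(f_t)(\xi)=\F f(t\xi)$. Convolution is defined by $\F(a*f)=c_k\F a\,\F f$, so that $\|a*f\|_2\le\|a\|_1\|f\|_2$. The adjoint of convolution with $a$ is convolution with $a^\sharp(x)=\overline{a(-x)}$. For $a,f\in L^2(dw)$ one has $a*f(x)=\int a(x,y)f(y)\,dw(y)$, where $a(x,y)=a(-y,-x)$ is the Dunkl translate of $a$. The heat semigroup $e^{t\Delta_k}$ is strongly continuous on $L^1(dw)$. Its kernel
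\begin{equation}\label{eq:heat}
h_t(x,y)=c_k^{-2}\int e^{-t\|\xi\|^2}E(i\xi,x)E(-i\xi,y)\,dw(\xi)
\end{equation}
is positive and symmetric, and has integral $1$ in each variable.

We use the following known results. References to \cite{DH22} follow the numbering of its arXiv version.

\begin{theorem}\label{teo:known}
{\rm(a) \cite[Section 4]{ADH}.} For some $C,c>0$,
\[
C^{-1}V(x)^{-1}e^{-C\|x-y\|^2}\le h_1(x,y)\le CV(x)^{-1}e^{-c\,d(x,y)^2}.
\]
{\rm(b) \cite[Theorem 1.7]{DH19}.} If $a\in L^2(dw)$ is supported in $B(0,r)$, then $a(x,\cdot)$ is supported in $\cO(B(x,r))$.

\noindent{\rm(c) \cite[Propositions 5.1 and 5.2]{DH22}.} Let $\varphi$ be a Schwartz function, and let $K(t,x,y)$ be $t\partial_{x_j}\varphi_t(x,y)$ or $tD_{\alpha,x}\varphi_t(x,y)$. For every $M>0$ there are $C>0$ and $0<\delta\le1$ such that, with $P=w(B(x,t))^{-1}(1+d(x,y)/t)^{-M}$, we have $|K(t,x,y)|\le CP$ and, for $\|y-y'\|\le t$,
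\[
|K(t,x,y)-K(t,x,y')|+|K(t,y,x)-K(t,y',x)|\le C(\|y-y'\|/t)^\delta P .
\]
{\rm(d) \cite[Proposition 3.1]{DH22}.} Suppose that an $L^2(dw)$-bounded operator has a kernel $\mathcal K$ such that, for some $\delta>0$ and all $2\|y-y'\|\le d(x,y)$,
\[
|\mathcal K(x,y)-\mathcal K(x,y')|+|\mathcal K(y,x)-\mathcal K(y',x)|\le \frac{C(\|y-y'\|/d(x,y))^\delta}{w(B(x,d(x,y)))} .
\]
Then it is bounded on $L^p(dw)$, $1<p<\infty$, with a bound depending only on $p$, $C$, $\delta$ and its $L^2$ norm.

\noindent{\rm(e) \cite[Theorem 1.2]{DH19}.} If $m\in C^\infty(\RN\setminus\{0\})$ is homogeneous of degree $0$, then $\T_mf=\F^{-1}(m\F f)$ is bounded on $L^p(dw)$, $1<p<\infty$.
\end{theorem}

Two radial $C_c^\infty$ functions, both supported in $B(0,1)$, are fixed throughout. The first is $\Phi\geq0$, with $\int\Phi\,dw=1$. The second is $Z$, with $0\le Z\le1$ and $Z=1$ on $B(0,1/2)$. Put $\zeta(x)=-\ip x{\nabla Z(x)}$, so that $r\partial_rZ(x/r)=\zeta(x/r)$.

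For $u\in C^1$ the carr\'e du champ is given by (see \cite[Section 6]{DH22})
\begin{equation}\label{eq:D}
\Gamma(u,u)=|\cD u|^2,\qquad \cD u=\big(\nabla u,\ (\sqrt{k(\alpha)/2}\,D_\alpha u)_{\alpha\in R}\big).
\end{equation}
By \eqref{eq:T}, $|\nabla u|+|\nabla_ku|\le C|\cD u|$. Let $\mathcal W$ be the space of those $u$ for which $(1+\|\xi\|)\F u\in L^1(dw)\cap L^2(dw)$. By \eqref{eq:Ebound}, $\mathcal W\subset C^1$. For Schwartz functions, integration by parts gives
\begin{equation}\label{eq:iso}
\|\cD u\|_2=\|\nabla_ku\|_2,
\end{equation}
and this extends to $\mathcal W$ by approximation. The last result of this section expresses $\cD$ through $\nabla_k$.

\begin{proposition}\label{prop:R}
There is a linear operator $\cR$, acting on $\mathbb C^N$-valued functions and bounded on $L^p(dw)$ for $1<p<\infty$, such that $\cD u=\cR\nabla_ku$ for $u\in\mathcal W$.
\end{proposition}

\begin{proof}
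Define Schwartz functions $H^j$ by $c_k\F H^j(\xi)=-2i\xi_je^{-\|\xi\|^2}$. For $F\in L^2(dw;\mathbb C^N)$ put $\cR^\varepsilon F=\cD v^\varepsilon$, where $v^\varepsilon=\sum_j\int_\varepsilon^{1/\varepsilon}H^j_t*F_j\,dt$. Then
\[
\F v^\varepsilon(\xi)=-i\|\xi\|^{-2}\big(e^{-\varepsilon^2\|\xi\|^2}-e^{-\|\xi\|^2/\varepsilon^2}\big)\sum_j\xi_j\F F_j(\xi).
\]
By \eqref{eq:iso}, the $\cR^\varepsilon$ are contractions on $L^2(dw)$ and converge strongly, as $\varepsilon\to0$, to an operator $\cR$ with $\cR\nabla_ku=\cD u$.

The entries of the kernel of $\cR^\varepsilon$ are multiples of $\int_\varepsilon^{1/\varepsilon}K(t,x,y)\frac{dt}t$, with $K$ as in Theorem \ref{teo:known}(c). Take $M=\bN+2$. Use the size estimate for $t<\|y-y'\|$ and the H\"older estimate for $t\geq\|y-y'\|$. Since $w(B(x,t))^{-1}\le C(1+r/t)^{\bN}w(B(x,r))^{-1}$ with $r=d(x,y)$, this gives the condition of Theorem \ref{teo:known}(d), uniformly in $\varepsilon$. Fatou's lemma finishes the proof.
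\end{proof}

\section{Estimates of the Dunkl kernel and of Dunkl transforms}

Fix simple roots $\alpha_1,\alpha_2,\dots$ and the closed chamber $\mathcal C=\{x:\ip{\alpha_i}x\ge0\text{ for all }i\}$. Set
\[
U(x,\xi)=\sum_{g\in G}|E(i\xi,gx)|^2 .
\]
This function is symmetric, and $G$-invariant in each variable. The computation in the next lemma goes back to de Jeu's estimate of the Dunkl kernel \cite{dJ}.

\begin{lemma}\label{lem:mono}
If $x,v\in\mathcal C$, then $U(x+v,\xi)\le U(x,\xi)$. In particular, $U(sx,\xi)\le U(x,\xi)$ for all $x\in\RN$ and $s\ge1$.
\end{lemma}

\begin{proof}
The functions $F_g(x)=E(i\xi,gx)$ satisfy $T_vF_g=i\ip\xi{gv}F_g$ and $F_g\circ\sigma_\alpha=F_{g\sigma_\alpha}$. Use \eqref{eq:T} and pair $g$ with $g\sigma_\alpha$. For $x$ in the interior of $\mathcal C$ this gives
\[
\partial_v\sum_g|F_g(x)|^2=-\sum_{\alpha\in R}\frac{k(\alpha)}2\frac{\ip\alpha v}{\ip\alpha x}\sum_g|F_g(x)-F_{g\sigma_\alpha}(x)|^2\le0 .
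\]
Integrate, and pass to the boundary by continuity.
\end{proof}

\begin{lemma}\label{lem:average}
For all $x,\eta\in\RN$ we have
\[
\int_{B(\eta,1)}U(x,\xi)\,dw(\xi)\le C\,V(\eta)/V(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:heat} and Theorem \ref{teo:known}(a), for every fixed $\rho$,
\begin{equation}\label{eq:origin}
\int_{B(0,\rho)}U(x,\xi)\,dw(\xi)\le e^{\rho^2}c_k^2|G|\,h_1(x,x)\le C_\rho/V(x).
\end{equation}
By $G$-invariance we may assume that $\eta\in\mathcal C$ and integrate only over $B(\eta,1)\cap\mathcal C$. Define $v\in\mathcal C$ by
\[
\ip{\alpha_i}v=\max(\ip{\alpha_i}\eta-3,0),\qquad \eta-v\in\operatorname{span}R .
\]
Then $\|\eta-v\|\le C$. Let $\xi\in B(\eta,1)\cap\mathcal C$ and $\xi'=\xi-v$. If $\ip{\alpha_i}v=0$, then $\ip{\alpha_i}{\xi'}=\ip{\alpha_i}\xi\ge0$. Otherwise $\ip{\alpha_i}{\xi'}\ge3-\sqrt2>1$. Thus $\xi'\in\mathcal C$ and $\|\xi'\|\le C$. Lemma \ref{lem:mono} gives $U(x,\xi)\le U(x,\xi')$.

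A positive root $\alpha$ is a non-negative combination of the $\alpha_i$. So either $\ip\alpha v=0$ and $\ip\alpha\xi=\ip\alpha{\xi'}$, or $\ip\alpha{\xi'}\ge c>0$. In both cases $\ip\alpha\xi\le C(1+\ip\alpha\eta)\ip\alpha{\xi'}$. By \eqref{eq:vol}, the density of $dw$ at $\xi$ is at most $CV(\eta)$ times its density at $\xi'$. Change variables and apply \eqref{eq:origin}.
\end{proof}

A \emph{block} is a function $a\in L^2(dw)$ which is supported in $B(0,1)$ and satisfies $\int a\,dw=0$.

\begin{lemma}\label{lem:PP}
If $a\in L^2(dw)$ is supported in $B(0,4)$, then
\begin{gather}
\sum_qw(q)\sup_q|\F a|^2\le C\|a\|_2^2,\label{eq:PP}\\
\int|\F a(\xi)|^2U(x,\xi)\,dw(\xi)\le C\|a\|_2^2/V(x).\label{eq:key}
\end{gather}
If moreover $\int a\,dw=0$, then for $\xi\neq0$
\begin{equation}\label{eq:ray}
|\F a(\xi)|\le C\|\xi\|\|a\|_2,\qquad\int_0^\infty|\F a(t\xi)|\frac{dt}t\le C\|a\|_2 .
\end{equation}
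\end{lemma}

\begin{proof}
Put $\tilde a=e^{\|x\|^2}a$. Then $\F a=e^{\Delta_k}\F\tilde a$, and Jensen's inequality gives
\[
|\F a(\xi)|^2\le\int h_1(\xi,\eta)|\F\tilde a(\eta)|^2dw(\eta).
\]
By Theorem \ref{teo:known}(a), $\sum_qw(q)\sup_{\xi\in q}h_1(\xi,\eta)\le C$ for all $\eta$. This proves \eqref{eq:PP}. Lemma \ref{lem:average} gives $\int_qU(x,\xi)\,dw(\xi)\le Cw(q)/V(x)$, so \eqref{eq:key} follows from \eqref{eq:PP}.

The first bound in \eqref{eq:ray} follows from \eqref{eq:Ebound}. For the second we may take $\|\xi\|=1$. The first bound handles $t\le1$. For $t>1$ use the Cauchy--Schwarz inequality and $\int_0^\infty|\F a(t\xi)|^2dt\le C\sum_q\sup_q|\F a|^2\le C\|a\|_2^2$.
\end{proof}

For $r>0$ let
\[
[u]_r=\sup_x\frac1{w(B(x,r))}\int_{B(x,r)}|u|\,dw .
\]
A covering argument shows that $[u]_{r'}\le C[u]_r$ for $r'\ge r$. The next lemma is an inequality of large sieve type.

\begin{lemma}\label{lem:sieve}
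For $u\in L^1(dw)\cap L^2(dw)$, $l\in\mathbb Z$, $1\le s\le4$ and every unit cube $q$,
\[
\int_{2^lq}|\F u(s\xi)|^2dw(\xi)\le Cw(q)\,[u]_{2^{-l}}\|u\|_1 .
\]
\end{lemma}

\begin{proof}
First let $a\in L^2(dw)$ be supported in $B(0,1)$, and let $P$ run over the unit dyadic cubes. Minkowski's inequality and \eqref{eq:key} give $\|a*(u\chi_P)\|_2\le Cw(P)^{-1/2}\|a\|_2\|u\chi_P\|_1$. By Theorem \ref{teo:known}(b), $a*(u\chi_P)$ is supported in $\cO(P^*)$, and these sets have bounded overlap. Hence $\|a*u\|_2^2\le C\|a\|_2^2[u]_1\|u\|_1$. By dilation, if $a$ is supported in $B(0,r)$ with $r\ge1$, then
\begin{equation}\label{eq:basic}
\|a*u\|_2^2\le Cr^{\bN}\|a\|_2^2[u]_1\|u\|_1 .
\end{equation}

Fix $\eta$ and let $e(x)=e^{-\|x\|^2}E(i\eta,x)$. By \eqref{eq:heat}, $\F e=c_kh_1(\eta,\cdot)$, and for $r=1,2,\dots$
\[
\int_{\|x\|\ge r-1}|e|^2dw\le e^{-(r-1)^2}c_k^2h_1(\eta,\eta)\le Ce^{-(r-1)^2}/V(\eta).
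\]
Apply \eqref{eq:basic} to the restrictions of $e$ to the shells $r-1\le\|x\|<r$, and sum in $r$. We get $\|h_1(\eta,\cdot)\F u\|_2^2\le C[u]_1\|u\|_1/V(\eta)$. The lower bound in Theorem \ref{teo:known}(a) now gives
\[
\int_{B(\eta,2\sqrt N)}|\F u|^2dw\le CV(\eta)[u]_1\|u\|_1 .
\]
Take $\eta=s\eta_q$. Then $sq\subset B(\eta,2\sqrt N)$ and $V(\eta)\sim w(q)$, which proves the case $l=0$. For general $l$, apply this case to $u(2^{-l}\cdot)$.
\end{proof}

\section{Calder\'on--Zygmund analysis of rough kernels}

For a block $a$ and $\tau\in\mathbb R$, let $\T_{a,\tau}$ be the Dunkl multiplier with symbol $c_k\int_0^\infty t^{i\tau}\F a(t\xi)\frac{dt}t$. By \eqref{eq:ray}, its norm on $L^2(dw)$ is at most $C\|a\|_2$. Fix a non-negative $\beta\in C_c^\infty((1/4,1))$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}t)=1$ for $t>0$, and put
\[
K_j=\int_0^\infty\beta(2^{-j}t)\,t^{i\tau}a_t\,\frac{dt}t .
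\]
Then $K_j$ is supported in $B(0,2^j)$, and $\T_{a,\tau}f=\sum_jK_j*f$ in $L^2(dw)$. No constant in this section depends on $a$ or $\tau$.

\subsection{The main estimate}

\begin{proposition}\label{prop:bad}
Let $\mathcal Q$ be a finite family of disjoint dyadic cubes. For $Q\in\mathcal Q$ let $b_Q\in L^2(dw)$ be supported in $Q$, with $\int b_Q\,dw=0$ and $\|b_Q\|_1\le\lambda w(Q)$. Put $b=\sum_Qb_Q$ and $b_j=\sum_{\ell(Q)=2^j}b_Q$. Then for $n\ge1$
\[
\Big\|\sum_jK_j*b_{j-n}\Big\|_2^2\le C2^{-n/8}\|a\|_2^2\,\lambda\|b\|_1 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: reductions.} Let $\|a\|_2=1$. After splitting $\mathcal Q$ into $|G|$ subfamilies, we may assume that the centers of all the cubes lie in one closed chamber. Expanding the square, we bound the left side by
\[
2\sum_j\int|b_{j-n}(y)|\sum_{l\ge0}|K_j^\sharp*K_{j-l}*b_{j-l-n}(y)|\,dw(y).
\]
It suffices to bound the inner sum by $C2^{-n/8}\lambda$ when $y$ lies in a cube of $\mathcal Q$ of side $2^{j-n}$. By dilation we may take $j=0$. Fix such a $y$.

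By Theorem \ref{teo:known}(b), only the cubes meeting $\cO(B(y,2))$ contribute. For such a cube, the distance from its center to the center of the cube containing $y$ equals their orbit distance, because both centers lie in one chamber. So the cube is contained in $B_y=B(y,2+\sqrt N)$. Let $u_l$ be the sum of the $b_Q$ over these cubes with $\ell(Q)=2^{-l-n}$. Then
\begin{equation}\label{eq:ul}
[u_l]_{2^{-l}}\le C\lambda,\qquad\sum_{l\ge0}\|u_l\|_1\le C\lambda V(y).
\end{equation}
We have
\[
K_0^\sharp*K_{-l}*u_l(y)=c_k\int\overline{\F K_0(\xi)}\,\F K_{-l}(\xi)\,\F u_l(\xi)E(i\xi,y)\,dw(\xi).
\]
Write $\F K_0$ and $\F K_{-l}$ as integrals in $t$ and $t'$, and substitute $t'=2^{-l}\rho t$. The factor $(t'/t)^{i\tau}$ then no longer depends on $t$. Next put $s=1/t$ and replace $\xi$ by $s\xi$. This gives
\[
|K_0^\sharp*K_{-l}*u_l(y)|\le c_k\int_{1/4}^4\int|\F a(\xi)|\,|\F a_\rho(2^{-l}\xi)|\,|\Lambda(u_l;\xi)|\,dw(\xi)\frac{d\rho}\rho,
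\]
where
\[
\Lambda(u;\xi)=\int_1^4\vartheta(s)E(is\xi,y)\F u(s\xi)\,ds,\qquad\vartheta(s)=s^{\bN-1}\beta(1/s)\beta(\rho/s).
\]
We fix $\rho$; all bounds below are uniform in it.

For $m\in\mathbb Z$ let $A_m=[-2^m,2^m)^N\setminus[-2^{m-1},2^{m-1})^N$. Put
\begin{gather*}
\gamma_m^2=V(y)\int_{A_m}|\F a(\xi)|^2U(y,\xi)\,dw(\xi),\\
X_{m,l}=\frac1{V(y)}\int_{A_{m+l}}|\F a_\rho(2^{-l}\xi)|^2\,\frac{|\Lambda(u_l;\xi)|^2}{U(y,\xi)}\,dw(\xi),
\end{gather*}
with the convention $0/0=0$. By \eqref{eq:key}, $\sum_m\gamma_m^2\le C$. By the Cauchy--Schwarz inequality it is enough to prove
\begin{equation}\label{eq:goal}
\sum_{m\in\mathbb Z}\sum_{l\ge0}\gamma_{m+l}X_{m,l}^{1/2}\le C2^{-n/8}\lambda .
\end{equation}

\textbf{Step 2: two bounds for $\Lambda$.} We claim that for $u\in L^1(dw)$ with bounded support
\begin{align}
|\Lambda(u;\xi)|&\le CU(y,\xi)^{1/2}\int_1^4|\F u(s\xi)|\,ds,\label{eq:L1}\\
|\Lambda(\ip\xi{y-\cdot}u;\xi)|&\le CU(y,\xi)^{1/2}\sum_{g\in G}\int_1^4|\F(u\circ g)(s\xi)|\,ds.\label{eq:L2}
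\end{align}
Write $e_x(s)=E(is\xi,x)$. Lemma \ref{lem:mono} gives $|e_{gy}(s)|\le U(y,\xi)^{1/2}$ for $s\ge1$ and $g\in G$. This proves \eqref{eq:L1}. The eigenvalue equation for $E(i\xi,\cdot)$, taken in the direction $x$ at the point $sx$, reads
\[
e_x'(s)=i\ip\xi xe_x(s)-\frac1s\sum_{\alpha\in R}\frac{k(\alpha)}2\big(e_x(s)-e_{\sigma_\alpha x}(s)\big).
\]
Therefore
\[
i\ip\xi{y-x}\,e_y\overline{e_x}=(e_y\overline{e_x})'+\frac1s\sum_{\alpha\in R}\frac{k(\alpha)}2\big(2e_y\overline{e_x}-e_{\sigma_\alpha y}\overline{e_x}-e_y\overline{e_{\sigma_\alpha x}}\big).
\]
Multiply by $\vartheta(s)u(x)$, integrate in $s$ and $x$, and integrate the first term on the right by parts in $s$. This proves \eqref{eq:L2}.

\textbf{Step 3: the terms with $m\le n/2$.} Let $r=2^{-l-n/2}/(8\sqrt N)$ and $\tilde u_l=\Phi_r*u_l$. By Theorem \ref{teo:known}(c) and symmetry, $\int|\nabla_{x'}\Phi_r(x,x')|\,dw(x)\le C/r$. Since $\int b_Q\,dw=0$, each cube occurring in $u_l$ satisfies
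\[
\|\Phi_r*b_Q\|_1\le C\frac{\ell(Q)}r\|b_Q\|_1\le C2^{-n/2}\|b_Q\|_1 .
\]
Moreover, $\Phi_r*b_Q$ is supported within orbit distance $2^{-l}$ of $Q$. Hence
\[
\|\tilde u_l\|_1\le C2^{-n/2}\|u_l\|_1,\qquad[\tilde u_l]_{2^{-l}}\le C2^{-n/2}\lambda .
\]
Suppose that $q$ meets $A_m$, $\xi\in2^lq$ and $1\le s\le4$. Then $\|rs\xi\|\le1/2$, so $|c_k\F\Phi(rs\xi)|\ge1/2$ by \eqref{eq:Ebound}. Thus $|\F u_l(s\xi)|\le2|\F\tilde u_l(s\xi)|$. By \eqref{eq:L1} and Lemma \ref{lem:sieve},
\[
X_{m,l}\le C2^{-n}\lambda\frac{\|u_l\|_1}{V(y)}\sum_{q\cap A_m\ne\emptyset}w(q)\sup_{q\cap A_m}|\F a_\rho|^2\le C2^{-n}\min(1,4^m)\,\lambda\frac{\|u_l\|_1}{V(y)} .
\]
Here we used \eqref{eq:PP} for $m>0$ and \eqref{eq:ray} for $m\le0$. The Cauchy--Schwarz inequality in $l$ and \eqref{eq:ul} give
\[
\sum_l\gamma_{m+l}X_{m,l}^{1/2}\le C2^{-n/2}\min(1,2^m)\lambda .
\]
So the terms with $m\le n/2$ contribute at most $Cn2^{-n/2}\lambda$ to \eqref{eq:goal}.

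\textbf{Step 4: the terms with $m>n/2$.} Now $A_m$ is a union of unit cubes $q$, and $\|\eta_q\|\ge2^{m-1}$ for each of them. Set
\[
\varrho_q(x)=(1+i\ip{\eta_q}{y-x})^{-1},\qquad u=\varrho_qu_l .
\]
For $\xi\in2^lq$ we have the identity
\[
u_l(x)=u(x)+i2^{-l}\ip\xi{y-x}u(x)+i\sum_{j=1}^N(\eta_q-2^{-l}\xi)_j\,(y_j-x_j)u(x),
\]
in which $2^{-l}\le1$ and $|(\eta_q-2^{-l}\xi)_j|\le1$. Apply \eqref{eq:L2} to the second term and \eqref{eq:L1} to the others. We obtain
\[
|\Lambda(u_l;\xi)|\le CU(y,\xi)^{1/2}\sum_{u'}\int_1^4|\F u'(s\xi)|\,ds,
\]
where $u'$ runs over the functions $u\circ g$, $g\in G$, and $(y_j-x_j)u$, $1\le j\le N$. These functions do not depend on $\xi$. Since $u$ is supported in $B_y$, they satisfy $\|u'\|_1\le C\|\varrho_qu_l\|_1$ and $[u']_{2^{-l}}\le C\lambda$. Lemma \ref{lem:sieve} gives
\begin{equation}\label{eq:X}
X_{m,l}\le\frac{C\lambda}{V(y)}\sum_{q\subset A_m}\kappa_q\|\varrho_qu_l\|_1,\qquad\kappa_q=w(q)\sup_q|\F a_\rho|^2 .
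\end{equation}
By \eqref{eq:PP}, $\sum_q\kappa_q\le C$.

Next we show that for $q\subset A_m$ and $1\le\nu\le m$
\begin{equation}\label{eq:slab}
\sum_{l\ge0:\ l+n\ge\nu}\|\varrho_qu_l\|_1\le C2^{-\nu/2}\lambda V(y).
\end{equation}
The cubes involved are disjoint, lie in $B_y$ and have side at most $2^{-\nu}$. Consider the slab $\{x:|\ip{\eta_q}{y-x}|\le2^{-\nu/2}\|\eta_q\|\}$. The cubes that meet it lie in a slab of width $C2^{-\nu/2}$. As the density of $dw$ is at most $CV(y)$ on $B_y$, their total measure is at most $C2^{-\nu/2}V(y)$. On all other cubes $|\varrho_q|\le2^{\nu/2+1-m}\le2^{1-\nu/2}$. Since $\|b_Q\|_1\le\lambda w(Q)$ and $|\varrho_q|\le1$, this proves \eqref{eq:slab}.

For fixed $m$, use \eqref{eq:X} and \eqref{eq:slab} with $\nu=m$:
\[
\sum_{l:\ l+n\ge m}\gamma_{m+l}X_{m,l}^{1/2}\le C\Big(\sum_{l:\ l+n\ge m}X_{m,l}\Big)^{1/2}\le C2^{-m/4}\lambda .
\]
For fixed $l$, use them with $\nu=l+n$:
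\[
\sum_{m>l+n}\gamma_{m+l}X_{m,l}^{1/2}\le C\Big(\sum_{m>l+n}X_{m,l}\Big)^{1/2}\le C2^{-(l+n)/4}\lambda .
\]
Sum the first estimate over $m>n/2$ and the second over $l\ge0$. Together with Step 3, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Bounds for the operators $\T_{a,\tau}$}

Let $f\in L^1(dw)\cap L^2(dw)$ and $\lambda>0$. Let $f=g+b$, $b=\sum_Qb_Q$, be the dyadic Calder\'on--Zygmund decomposition at height $\lambda$ with respect to $dw$, and put $Y=\bigcup_Q\cO(Q^*)$. The series converges in $L^2(dw)$, $\int b_Q\,dw=0$, and
\begin{equation}\label{eq:CZ}
\begin{gathered}
\|b_Q\|_1\le C\lambda w(Q),\qquad\|b\|_1\le2\|f\|_1,\\
\|g\|_2^2\le C\lambda\|f\|_1,\qquad w(Y)\le C\|f\|_1/\lambda .
\end{gathered}
\end{equation}
From now on blocks may be $\mathbb C^N$-valued; the results above apply to each component.

\begin{proposition}\label{prop:T}
For every block $a$ and every $\tau\in\mathbb R$,
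\begin{equation}\label{eq:off}
\int_{\RN\setminus Y}|\T_{a,\tau}b|^2dw\le C\|a\|_2^2\,\lambda\|f\|_1 .
\end{equation}
The operator $\T_{a,\tau}$ is of weak type $(1,1)$ with constant $C\|a\|_2$, and its norm on $L^p(dw)$, $1<p<\infty$, is at most $C_p\|a\|_2$. If $a=\nabla_k\varphi$ with $\varphi\in L^2(dw)$ supported in $B(0,1)$, then \eqref{eq:off} and the $L^p$ bounds also hold for $\cR\T_{a,\tau}$.
\end{proposition}

\begin{proof}
By $L^2$ continuity it is enough to prove \eqref{eq:off} for finite sums of the $b_Q$. If $2^j\le\ell(Q)$, then $K_j*b_Q$ vanishes outside $\cO(Q^*)$, by Theorem \ref{teo:known}(b). So outside $Y$
\[
\T_{a,\tau}b=\sum_{n\ge1}F_n,\qquad F_n=\sum_jK_j*b_{j-n},
\]
and \eqref{eq:off} follows from Proposition \ref{prop:bad}. The weak type bound follows from \eqref{eq:CZ}, \eqref{eq:off} and Chebyshev's inequality. Interpolation gives $1<p\le2$. Since $\T_{a,\tau}^*=\T_{a^\sharp,-\tau}$ for scalar blocks, duality gives $p>2$.

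If $a=\nabla_k\varphi$, then $K_j*b_Q=\nabla_ku$, where
\[
u=\Big(\int_0^\infty\beta(2^{-j}t)t^{i\tau}\varphi_t\,dt\Big)*b_Q\in\mathcal W .
\]
For $2^j\le\ell(Q)$ the function $u$ vanishes outside the closed $G$-invariant set $\cO(Q^*)$. Hence so does $\cR(K_j*b_Q)=\cD u$. Thus $\cR\T_{a,\tau}b=\sum_{n\ge1}\cR F_n$ outside $Y$. The remaining claims follow from Propositions \ref{prop:R} and \ref{prop:bad}.
\end{proof}

\section{Bounds for square functions built from blocks}

Put
\[
c_{\psi,\psi'}(\xi)=c_k^2\int_0^\infty\F\psi(t\xi)\cdot\overline{\F\psi'(t\xi)}\,\frac{dt}t,\qquad c_\psi=c_{\psi,\psi}.
\]

\begin{proposition}\label{prop:square}
Let $r\mapsto a^r$ be a measurable family of blocks with $A^2=\int_0^\infty\|a^r\|_2^2\frac{dr}r<\infty$. Suppose that
\begin{equation}\label{eq:rep}
\psi=\lim_{\varepsilon\to0}\int_\varepsilon^{1/\varepsilon}(a^r)_r\,\frac{dr}r\qquad\text{in }L^1(dw).
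\end{equation}
Then $c_\psi(\xi)\le CA^2$ for all $\xi\ne0$, and
\begin{equation}\label{eq:sq}
\|S_\psi f\|_p\le C_pA\|f\|_p\quad(1<p<\infty),\qquad w(\{S_\psi f>\lambda\})\le CA\lambda^{-1}\|f\|_1 .
\end{equation}
Suppose in addition that $a^r=\nabla_k\varphi^r$, where $r\mapsto\varphi^r\in L^2(dw)$ is locally integrable and each $\varphi^r$ is supported in $B(0,1)$. Then \eqref{eq:sq} also holds for $\big(\int_0^\infty|\cR(\psi_t*f)|^2\frac{dt}t\big)^{1/2}$.
\end{proposition}

\begin{proof}
If $\psi^n\to\psi$ in $L^1(dw)$, then $\F\psi^n\to\F\psi$ uniformly, and $\psi^n_t*f\to\psi_t*f$ in $L^2(dw)$ uniformly in $t$. By Fatou's lemma, applied along a subsequence, we may therefore assume that $a^r=0$ for $r$ outside a compact subset of $(0,\infty)$. We also take $A=1$.

The functions $a^{[\tau]}=\int_0^\infty r^{-i\tau}a^r\frac{dr}r$ are blocks. By Plancherel's theorem on $((0,\infty),dr/r)$, we have $\int_{\mathbb R}\|a^{[\tau]}\|_2^2\,d\tau=2\pi$. For $\xi\neq0$, \eqref{eq:ray} and Fubini's theorem give
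\[
\int_0^\infty t^{i\tau}\F\psi(t\xi)\frac{dt}t=\int_0^\infty t^{i\tau}\F a^{[\tau]}(t\xi)\frac{dt}t .
\]
The right side is at most $C\|a^{[\tau]}\|_2$ in absolute value, so $c_\psi(\xi)\le C$.

Thus $(t,x)\mapsto\psi_t*f(x)$ belongs to $L^2(\frac{dt}t\otimes dw)$. On this space the Mellin transform in $t$ commutes with the Dunkl transform in $x$. Hence the Mellin transform of this function is $(\tau,x)\mapsto\T_{a^{[\tau]},\tau}f(x)$, and
\begin{equation}\label{eq:mellin}
S_\psi f(x)^2=\frac1{2\pi}\int_{\mathbb R}|\T_{a^{[\tau]},\tau}f(x)|^2d\tau\qquad\text{for a.e. }x.
\end{equation}
For $p\ge2$, Minkowski's inequality and Proposition \ref{prop:T} give
\[
\|S_\psi f\|_p^2\le C\int_{\mathbb R}\|a^{[\tau]}\|_2^2\,d\tau\,\|f\|_p^2\le C\|f\|_p^2 .
\]
The decomposition $f=g+b$ and the set $Y$ do not depend on $\tau$. So we can integrate \eqref{eq:off} in $\tau$, which yields
\[
\int_{\RN\setminus Y}(S_\psi b)^2dw\le C\lambda\|f\|_1 .
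\]
With \eqref{eq:CZ} and the $L^2$ bound this gives weak type $(1,1)$. Interpolation gives $1<p<2$.

Under the additional assumption, $a^{[\tau]}=\nabla_k\int r^{-i\tau}\varphi^r\frac{dr}r$. The operator $\cR$ also commutes with the Mellin transform. So the same proof applies with $\cR\T_{a^{[\tau]},\tau}$ in \eqref{eq:mellin}.
\end{proof}

\section{Proofs of Theorems \ref{teo:upper}, \ref{teo:nec}, \ref{teo:lower}, \ref{teo:sing}, and Corollary \ref{coro:t}}

\begin{proof}[Proof of Theorem \ref{teo:upper}]
(a) Put
\[
M(r)=\int Z(x/r)\psi(x)\,dw(x),\qquad\mu(r)=rM'(r)=\int\zeta(x/r)\psi(x)\,dw(x).
\]
Both $|\mu(r)|$ and $|M(r)-I_\psi(r)|$ are at most $C\int_{r/2\le\|x\|\le r}|\psi|\,dw$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{equation}\label{eq:pieces}
\int_0^\infty\big(\|\zeta\psi_{1/r}\|_2^2+|\mu(r)|^2+|M(r)-I_\psi(r)|^2\big)\frac{dr}r\le C\int|\psi|^2\|x\|^{\bN}dw .
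\end{equation}
The function $G^r=Z(\cdot/r)\psi-M(r)\Phi_r$ has integral zero. In $L^1(dw)$ it tends to $0$ as $r\to0$, and to $\psi$ as $r\to\infty$, because $\int\psi\,dw=0$. Moreover $r\partial_rG^r=(a^r)_r$, where
\[
a^r=\zeta\psi_{1/r}-\mu(r)\Phi+M(r)\big(\bN\Phi+\ip x{\nabla\Phi}\big).
\]
These functions are blocks, and \eqref{eq:rep} holds. By \eqref{eq:pieces}, $A\le C\|\psi\|_*$. Apply Proposition \ref{prop:square}.

(b) For $r\ge1$ put $\zeta^r=\zeta(\cdot/r)+(\log2)^{-1}\chi_{[1,2]}(r)Z$, and for $r<1$ put $\zeta^r=0$. Then $\int_0^\rho\zeta^r\frac{dr}r=Z(\cdot/\rho)$ for $\rho\ge2$. On the support of $\zeta^r$ we have $\|x\|\le r$ and $1+\|x\|\sim r$. Since $\zeta^r$ is radial, $\nabla_k(\zeta^r\phi)=\zeta^r\nabla_k\phi+\phi\nabla\zeta^r$. Let
\[
\varphi^r=r^{-1}(\zeta^r\phi)_{1/r},\qquad a^r=\nabla_k\varphi^r=(\zeta^r\nabla_k\phi+\phi\nabla\zeta^r)_{1/r}.
\]
Each $a^r$ is a block, because $\F a^r(0)=0$. Fubini's theorem gives $A\le C\|\phi\|_{**}$. Also
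\[
\int_0^\rho(a^r)_r\frac{dr}r=\nabla_k(Z(\cdot/\rho)\phi)\to\nabla_k\phi\quad\text{in }L^1(dw)\text{ as }\rho\to\infty .
\]
So \eqref{eq:rep} holds for $\psi=\nabla_k\phi$. For $f\in L^2(dw)$ we have $\phi_t*f\in\mathcal W$, and $t\cD(\phi_t*f)=\cR(\psi_t*f)$ by Proposition \ref{prop:R}. The last part of Proposition \ref{prop:square} now gives the bounds for $\mathfrak g_{\Gamma,\phi}$. The other two square functions are pointwise at most $C\mathfrak g_{\Gamma,\phi}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nec}]
(a) Keep $M$ and $\mu$ as above, and note that $\int|\mu(r)|\frac{dr}r\le C\|\psi\|_1$. Let $\Psi=\int_0^\infty\mu(r)\Phi_r\frac{dr}r$. Then $\psi-\Psi$ has the form \eqref{eq:rep} with $a^r=\zeta\psi_{1/r}-\mu(r)\Phi$. By \eqref{eq:pieces} and Proposition \ref{prop:square}, $S_{\psi-\Psi}f<\infty$ almost everywhere.

Write $\Phi_s*f(x)=\chi_{(0,1]}(s)f(x)+\epsilon(s,x)$. The inversion formula and \eqref{eq:Ebound} give $|\epsilon(s,x)|\le C\min(s,s^{-\bN})$. Now
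\[
\Psi_t*f(x)=M(1/t)f(x)+\int_0^\infty\mu(r)\epsilon(rt,x)\frac{dr}r .
\]
The last term is in $L^2(dt/t)$ by Minkowski's inequality. The first is not, since $f(x)\neq0$ and, by \eqref{eq:pieces}, $M\notin L^2(dr/r)$. So $S_\Psi f=\infty$ everywhere, and (a) follows.

(b) Sufficiency is Theorem \ref{teo:upper}. Conversely, let $S_\psi$ be of weak type $(1,1)$, and take $f_\varepsilon=h_\varepsilon(\cdot,0)$. Then $\|f_\varepsilon\|_1=1$, and $\psi_t*f_\varepsilon=e^{\varepsilon\Delta_k}\psi_t\to\psi_t$ in $L^1(dw)$ as $\varepsilon\to0$. By dominated convergence, the convergence also holds in $L^1(J\times\RN)$ for compact $J\subset(0,\infty)$. Hence it holds almost everywhere in $(t,x)$ along a sequence. By Fatou's lemma, $(\int_0^\infty|\psi_t(x)|^2\frac{dt}t)^{1/2}$ belongs to weak $L^1(dw)$, so it is finite almost everywhere. For radial $\psi$,
\[
\int_0^\infty|\psi_t(x)|^2\frac{dt}t=\frac{\|x\|^{-2\bN}}{\omega(S^{N-1})}\int|\psi(y)|^2\|y\|^{\bN}dw(y).
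\]
Thus the first integral in \eqref{eq:star} is finite. By (a), so is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:lower}]
We have $S_{\nabla_k,\phi}=S_{\nabla_k\phi}\le C\mathfrak g_{\Gamma,\phi}$ and $\F(\nabla_k\phi)=i\xi\F\phi$. By the proof of Theorem \ref{teo:upper}, it is enough to show $\|f\|_p\le C\|S_\psi f\|_p$ for a non-degenerate, possibly vector-valued, $\psi$ of the form \eqref{eq:rep} with $A<\infty$.

Let $1/p+1/p'=1$. Consider the continuous functions $m$ on $\RN\setminus\{0\}$, homogeneous of degree $0$, for which
\[
\|m\|_{\mathcal M}=\max\big(\sup|m|,\ \|\T_m\|_{L^{p'}(dw)\to L^{p'}(dw)}\big)<\infty .
\]
They form a commutative unital Banach algebra. By Theorem \ref{teo:known}(e) it contains all the smooth ones. Let $\mathcal A$ be the closure of the smooth ones.

We first show that $c_\psi\in\mathcal A$. Let $\psi,\psi'$ have the form \eqref{eq:rep}, with constants $A,A'$. By Plancherel's theorem,
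\begin{equation}\label{eq:polar}
\int\T_{c_{\psi,\psi'}}f\,\bar g\,dw=\int\!\!\int_0^\infty(\psi_t*f)\cdot\overline{(\psi'_t*g)}\,\frac{dt}t\,dw .
\end{equation}
So Proposition \ref{prop:square} gives $\|c_{\psi,\psi'}\|_{\mathcal M}\le CAA'$. Approximate $r\mapsto a^r$ in $L^2(dr/r;L^2(dw))$ by step functions $r\mapsto\tilde a^r$ which have compact support in $(0,\infty)$ and whose values are $C_c^\infty$ blocks. The corresponding $\tilde\psi$ belongs to $C_c^\infty$ and has integral zero, so $c_{\tilde\psi}$ is smooth away from the origin. The difference $c_\psi-c_{\tilde\psi}=c_{\psi-\tilde\psi,\psi}+c_{\tilde\psi,\psi-\tilde\psi}$ can be made arbitrarily small in norm. Hence $c_\psi\in\mathcal A$.

Let $\chi$ be a character of $\mathcal A$. If $m$ is smooth, then $\chi(m)\in m(S^{N-1})$, since otherwise $m-\chi(m)$ would have a smooth inverse. Convergence in $\mathcal A$ implies uniform convergence, so $\chi(m)\in m(S^{N-1})$ for every $m\in\mathcal A$. Non-degeneracy and the continuity of $\F\psi$ give $c_\psi>0$. So no character vanishes at $c_\psi$, and $1/c_\psi\in\mathcal A$ by Gelfand's theorem.

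For $g\in L^{p'}(dw)\cap L^2(dw)$, \eqref{eq:polar} and Proposition \ref{prop:square} now give
\[
\Big|\int f\bar g\,dw\Big|\le\|S_\psi f\|_p\|S_\psi\T_{1/c_\psi}g\|_{p'}\le C\|S_\psi f\|_p\|g\|_{p'} .
\]
Take the supremum over $\|g\|_{p'}\le1$.
\end{proof}

The proof shows that $c_\psi$ is continuous. Since $\|S_\psi f\|_2^2=\int c_\psi|\F f|^2dw$, non-degeneracy is also necessary for the lower bound when $p=2$.

\begin{proof}[Proof of Theorem \ref{teo:sing}]
Let $K=\Omega(x/\|x\|)\|x\|^{-\bN}$. The functions $a=\zeta K$ and $a'=(\chi_{B(0,1)}-Z)K$ are blocks, and $\|a\|_2\le C\|\Omega\|_{L^2(d\omega)}$. Almost everywhere,
\[
K\chi_{\{\varepsilon<\|x\|<1/\varepsilon\}}=\int_\varepsilon^{1/\varepsilon}a_t\,\frac{dt}t+a'_{1/\varepsilon}-a'_\varepsilon .
\]
By Lemma \ref{lem:PP}, $\F a'$ is bounded and tends to $0$ at the origin and at infinity. By \eqref{eq:ray} and dominated convergence, the limit in the theorem exists and equals $\T_{a,0}f$. Apply Proposition \ref{prop:T}.
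\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:t}]
We have $t\partial_t\phi_t=\psi_t$ in $L^1(dw)$, so $S_{\nabla_t,\phi}=S_\psi$. Put $F(r)=r^{\bN}\int\phi(r\theta)\,d\omega(\theta)$. Polar coordinates show that $F+I_\psi$ is constant. The constant is zero, because $I_\psi(0+)=0$ and $\int_0^\infty|F(r)|\frac{dr}r\le\|\phi\|_1$. Hence
\[
\int_0^\infty|I_\psi(r)|^2\frac{dr}r\le\|\psi\|_1\|\phi\|_1,
\]
and Theorem \ref{teo:upper} applies. Finally, $\F\psi(t\xi)=t\partial_t\F\phi(t\xi)$, and $\F\phi$ vanishes at infinity. So if $\F\psi$ vanishes on a ray, then $\F\phi$ vanishes on that ray too. The lower bound therefore follows from Theorem \ref{teo:lower}.
\end{proof}

\end{document}
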